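\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremN}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{convention}[lemma]{Convention}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand\bR{{\mathbb R}}
\newcommand\cP{{\mathcal P}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diam}{diam}

\title{Metric gluing, approximate fixed points, and asymptotically non-expansive maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

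\begin{document}
\maketitle

\begin{abstract}
  Iterated gluing of metric spaces is used to settle two problems in metric fixed point theory. Two commuting non-expansive self-maps of a bounded closed convex set in a Banach space need not have common approximate fixed points. An asymptotically non-expansive self-map of such a set need not have approximate fixed points at all, even if its iterates are non-expansive from the second one onward. We also answer the two companion questions on exact fixed points of asymptotically non-expansive maps: these can fail to exist on weakly compact convex sets with normal structure, but always exist on bounded hyperconvex metric spaces.
\end{abstract}

\noindent {\em Key words: gluing; pushout; non-expansive; asymptotically non-expansive; approximate fixed point; commuting maps; Kantorovich distance; normal structure; hyperconvex}

\vspace{.5cm}

\noindent{MSC 2020: 47H09; 47H10; 46B20; 54E40; 51F30}

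\tableofcontents

\section*{Introduction}

Let $C$ be a non-empty bounded closed convex subset of a Banach space. A {\it non-expansive} (i.e.\ 1-Lipschitz) map $T:C\to C$ may have no fixed points, but it always has {\it approximate} ones:
\begin{equation*}
  \inf_{x\in C}\|x-Tx\|=0.
\end{equation*}
To see this, apply Banach's contraction principle to $(1-t)T+tx_0$ for small $t>0$. Much of metric fixed point theory starts from that remark \cite{gk-book}. The argument does not adapt to pairs of commuting maps, since the perturbation destroys commutativity. Nor does it adapt to the following class of maps, introduced by Goebel and Kirk \cite{gk-ane}.

\begin{definition}
  A Lipschitz self-map $T$ of a metric space is {\it asymptotically non-expansive} if
  \begin{equation*}
    \limsup_{n\to\infty}\Lip(T^n)\le 1.
  \end{equation*}
\end{definition}

This leaves two long-standing questions, for $C$ as above.
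\begin{enumerate}[(A)]
\item\label{q:com} Do commuting non-expansive maps $U,V:C\to C$ have common approximate fixed points, in the sense that
  \begin{equation*}
    \inf_{x\in C}\max\left(\|x-Ux\|,\ \|x-Vx\|\right)=0\,?
  \end{equation*}
  This problem is the subject of \cite{wis-com}.
\item\label{q:ane} Does an asymptotically non-expansive map $C\to C$ have approximate fixed points? See \cite{kms,kha,wis-sup}.
\end{enumerate}

The known positive answers impose geometric conditions on $C$ or on the ambient space.
\begin{itemize}
\item Bruck \cite{bru} obtains common fixed points in (\ref{q:com}) when $C$ is weakly compact and all of its non-empty closed convex subsets have the fixed point property for non-expansive maps.
\item Kirk, Martinez Ya\~nez and Shin \cite{kms} answer (\ref{q:ane}) affirmatively when all spaces finitely representable in the ambient one have the fixed point property. Wi\'snicki \cite{wis-sup} obtains exact fixed points under the same hypothesis.
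\end{itemize}
In the other direction, every non-compact $C$ carries a Lipschitz map without approximate fixed points \cite{ls}, and on an infinite-dimensional ball one can keep $\Lip(T^n)$ bounded \cite{bs}. Those constructions do not make $\Lip(T^n)$ tend to 1.

Both questions have negative answers. For (\ref{q:com}) the failure is as large as the diameter allows (Theorem~\ref{th:com}):

\begin{theoremN}
  There are a compact Hausdorff space $L$ and commuting isometric embeddings $U$ and $V$ of the closed unit ball of $C(L)$ into itself such that $\|Ux-Vx\|=2$ for every $x$. \qed
\end{theoremN}

As for (\ref{q:ane}), Theorem~\ref{th:ane} gives

\begin{theoremN}
  There are a bounded closed convex subset $C$ of a separable Banach space and a Lipschitz map $T:C\to C$ such that
  \begin{itemize}
  \item $T^n$ is non-expansive for every $n\ge 2$;
  \item and $\|x-Tx\|\ge 1$ for every $x\in C$. \qed
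  \end{itemize}
\end{theoremN}

The method comes from Chirvasitu's study \cite{chi} of categories of complete and convex metric spaces. The counterexamples there are assembled from pushouts along isometric or bi-Lipschitz maps. Convexity is obtained by attaching whatever is missing, and an explicit formula for distances in a pushout shows that no unwanted shortcuts have appeared \cite[\S\S 2.1, 2.3 and 4.2]{chi}. The relevance to (\ref{q:com}) is that the relation $UV=VU$ is a commutative square, and a pushout completes half a square while keeping distances as large as possible. If two isometric embeddings are far apart at every point, then so are the two maps into their pushout. One can therefore alternate indefinitely between gluing and convexifying. For (\ref{q:ane}) we glue a space of measures back onto the space carrying them, along a bi-Lipschitz map. (Iterated free convexification also appears in \cite{bks}, where it produces non-compact convex hulls.)

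There are two companion questions on {\it exact} fixed points. Non-expansive maps have these on weakly compact convex sets with normal structure, by Kirk's theorem \cite{kirk}, and on bounded hyperconvex spaces \cite{bai}. One asks whether the two theorems extend to asymptotically non-expansive maps.
\begin{itemize}
\item The first is known to extend in spaces that are uniformly convex \cite{gk-ane}, are nearly uniformly convex \cite{xu}, or have uniform normal structure \cite{kx}. The general problem is discussed in \cite{lx,kx,wis-sup}.
\item For the second, the closest result I know of is Khamsi's \cite{kha}, which concerns approximate fixed points.
\end{itemize}
We settle both, by arguments that do not involve gluing. Together, Theorems~\ref{th:ns} and~\ref{th:hyp} say:

\begin{theoremN}
  \leavevmode
  \begin{enumerate}[(a)]
  \item Under a suitable equivalent norm, $L_1$ has normal structure and contains a weakly compact convex set with a fixed-point-free asymptotically non-expansive self-map.
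  \item Every asymptotically non-expansive self-map of a non-empty bounded hyperconvex metric space has a fixed point. \qed
  \end{enumerate}
\end{theoremN}

By (a), the weak fixed point property for non-expansive maps does not imply the corresponding property for asymptotically non-expansive maps. The space in (a) is not reflexive, and the reflexive case is not decided here. Neither are the restrictions of (\ref{q:com}) and (\ref{q:ane}) to weakly compact sets.

\section{Preliminaries}\label{se:prel}

\begin{convention}
  Banach spaces are real. A {\it semi-metric} satisfies the axioms for a finite-valued metric, except that distinct points may be at distance zero. {\it Isometric} maps preserve distances and need not be onto. We write $s\wedge t:=\min(s,t)$. Note that if $\rho$ is a semi-metric, so is $c\wedge\rho$ for every constant $c>0$.
\end{convention}

We need two instances of the gluing construction of \cite[\S 3.1]{bbi}: the pushout of two isometric embeddings, and the pushout of an isometric embedding along a non-expansive bijection. The distance formulas are of the kind used in \cite[\S 2.1]{chi}, and are quickly checked.

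\begin{lemma}\label{le:glue}
  \leavevmode
  \begin{enumerate}[(a)]
  \item\label{it:iso} Let $j_i:Z\to (X_i,d_i)$, $i=1,2$ be isometric, with $Z\ne\emptyset$. Setting
    \begin{equation*}
      d(x_1,x_2):=\inf_{z\in Z}\big(d_1(x_1,j_1z)+d_2(j_2z,x_2)\big),\quad x_i\in X_i
    \end{equation*}
    extends $d_1$ and $d_2$ to a semi-metric on $X_1\sqcup X_2$.
  \item\label{it:bij} Let $(M,\rho)$ be a semi-metric space, $\emptyset\ne A\subseteq M$, and $\rho_0\le \rho|_{A}$ a semi-metric on $A$. Then
    \begin{equation*}
      \rho'(x,y):=\rho(x,y)\wedge\inf_{a,b\in A}\big(\rho(x,a)+\rho_0(a,b)+\rho(b,y)\big)
    \end{equation*}
    is a semi-metric on $M$. It agrees with $\rho_0$ on $A$, and
    \begin{equation*}
      \rho'(x,b)=\inf_{a\in A}\big(\rho(x,a)+\rho_0(a,b)\big),\quad \forall x\in M,\ b\in A.
    \end{equation*}
  \end{enumerate}
\end{lemma}
\begin{proof}
  {\bf (\ref{it:iso})} The only triangle inequalities that are not immediate have their endpoints in one space and the middle point in the other. For $x_1,x_1'\in X_1$, $x_2\in X_2$ and $z,z'\in Z$ we have
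  \begin{align*}
    d_1(x_1,x_1')&\le d_1(x_1,j_1z)+d_2(j_2z,j_2z')+d_1(j_1z',x_1')\\
                 &\le d_1(x_1,j_1z)+d_2(j_2z,x_2)+d_2(x_2,j_2z')+d_1(j_1z',x_1').
  \end{align*}
  Now take infima; the other case is symmetric.

  {\bf (\ref{it:bij})} For $a,b,a',b'\in A$ and $y\in M$, the hypothesis $\rho_0\le\rho$ gives
  \begin{equation*}
    \rho_0(a,b)+\rho(b,y)+\rho(y,a')+\rho_0(a',b')\ge \rho_0(a,b').
  \end{equation*}
  Two consecutive detours through $A$ can thus be merged into one, and the triangle inequality follows. The remaining claims are immediate from $\rho_0\le \rho$ and the triangle inequality for $\rho_0$.
\end{proof}

For a set $S$, let $\cP(S)$ be the set of finitely supported probability measures on $S$ with rational weights, and let $\delta_s$ be the point mass at $s$. A semi-metric $\rho$ on $S$ induces the {\it Kantorovich} semi-metric
\begin{equation*}
  W_\rho(\mu,\nu):=\min\left\{\int\rho\,\mathrm{d}\pi\ \Big|\ \pi\text{ a coupling of $\mu$ and $\nu$}\right\}
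\end{equation*}
on $\cP(S)$. We use the following standard properties.
\begin{itemize}
\item $W_\rho(\mu,\delta_s)=\int\rho(y,s)\,\mathrm{d}\mu(y)$. In particular, $s\mapsto\delta_s$ is isometric.
\item $W_\rho(\mu,\nu)$ is non-decreasing in $\rho$ and continuous under pointwise convergence of $\rho$.
\item If a Banach-space-valued map $f$ is 1-Lipschitz on the union of the two supports, then $\|\int f\,\mathrm{d}\mu-\int f\,\mathrm{d}\nu\|\le W_\rho(\mu,\nu)$.
\item By Kantorovich--Rubinstein duality \cite[Theorem 1.14]{vil}, $W_\rho(\mu,\nu)=\|\mu-\nu\|_\rho$ for the seminorm
  \begin{equation}\label{eq:kr}
    \|v\|_\rho:=\sup\left\{\int f\,\mathrm{d}v\ \Big|\ f:(S,\rho)\to\bR\text{ 1-Lipschitz}\right\}
  \end{equation}
  on the space of finitely supported signed measures of total mass zero.
\end{itemize}

\section{Commuting maps and iterated pushouts}\label{se:com}

\begin{theorem}\label{th:com}
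  There are a compact Hausdorff space $L$ and commuting isometric self-maps $U$ and $V$ of the closed unit ball of $C(L)$ with $\|Ux-Vx\|=2$ for all $x$. In particular,
  \begin{equation*}
    \max\left(\|x-Ux\|,\ \|x-Vx\|\right)\ge 1
  \end{equation*}
  for every $x$ in that ball.
\end{theorem}

Write $B$ for the closed unit ball of $C[0,1]$. Every separable semi-metric space of diameter $\le 2$ admits an isometric map into $B$. Indeed, identify points at distance zero and adjoin a new point at distance 1 from all others. The result embeds isometrically into $C[0,1]$ by the Banach--Mazur theorem, and we can translate the new point to the origin.

\begin{definition}
  A {\it diametral pair} is a pair of isometric maps $u,v:B\to B$ with $\|ux-vx\|=2$ for all $x\in B$.
\end{definition}

Such pairs exist: place two copies of $B$ at constant distance 2 from one another, and embed their union into $B$. Gluing turns one pair into another.

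\begin{lemma}\label{le:square}
  For every diametral pair $(u,v)$ there is a diametral pair $(u',v')$ with $u'v=v'u$.
\end{lemma}
\begin{proof}
  Apply Lemma~\ref{le:glue}~(\ref{it:iso}) with $Z=X_1=X_2=B$, $j_1=v$ and $j_2=u$. Denote by $(X,d)$ the resulting space and by $\iota_1,\iota_2:B\to X$ the two inclusions. Then $d(\iota_1vz,\iota_2uz)=0$ for all $z$, whereas
  \begin{equation*}
    d(\iota_1x,\iota_2x)=\inf_{z\in B}\big(\|x-vz\|+\|uz-x\|\big)\ge\inf_{z\in B}\|uz-vz\|=2.
  \end{equation*}
  Choose an isometric map $e:(X,2\wedge d)\to B$, and set $u':=e\iota_1$ and $v':=e\iota_2$. These are isometric because $\diam B=2$, and the two preceding observations give the other required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:com}]
  By Lemma~\ref{le:square} there are diametral pairs $(u_n,v_n)$, $n\ge 0$ with
  \begin{equation}\label{eq:graded}
    u_{n+1}v_n=v_{n+1}u_n.
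  \end{equation}
  Let $E$ be the space of bounded sequences in $C[0,1]$ modulo null sequences, with its quotient norm $\limsup_n\|x_n\|$. It is the self-adjoint part of a commutative unital $C^*$-algebra, and hence of the form $C(L)$. Every element of its closed unit ball is represented by a sequence in $B$, as one sees by replacing $x_n$ with $x_n/\max(1,\|x_n\|)$. On such sequences, put
  \begin{align*}
    U(x_0,x_1,\ldots)&:=(0,\ u_0x_0,\ u_1x_1,\ \ldots),\\
    V(x_0,x_1,\ldots)&:=(0,\ v_0x_0,\ v_1x_1,\ \ldots).
  \end{align*}
  Both maps preserve $\limsup_n\|x_n-y_n\|$, so they descend to isometric self-maps of the unit ball of $E$. They commute there: by \eqref{eq:graded}, the sequences $UVx$ and $VUx$ agree after their first two terms. Finally,
  \begin{equation*}
    \|Ux-Vx\|=\limsup_n\|u_nx_n-v_nx_n\|=2.\qedhere
  \end{equation*}
\end{proof}

\begin{remark}
  Neither map in a counterexample to (\ref{q:com}) can be affine. If $V$ were, the sets $\{x\ |\ \|x-Vx\|\le\varepsilon\}$, $\varepsilon>0$ would be non-empty, closed, convex and $U$-invariant, and so would contain approximate fixed points of $U$.
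\end{remark}

\section{Asymptotically non-expansive maps}\label{se:ane}

The construction just given cannot answer (\ref{q:ane}), because a single map of that shape always has a fixed point: for $U$, take $x_{n+1}=u_nx_n$. We will instead perform all of the gluing on one set, by decreasing a semi-metric step by step.

\begin{theorem}\label{th:ane}
  There are a non-empty closed convex subset $C$ of a separable Banach space, of diameter $\le 5$, and a map $T:C\to C$ such that
  \begin{enumerate}[(a)]
  \item\label{it:lip} $\Lip(T)\le 5$;
  \item\label{it:ne} $\Lip(T^n)\le 1$ for all $n\ge 2$;
  \item\label{it:disp} and $\|x-Tx\|\ge 1$ for all $x\in C$.
  \end{enumerate}
\end{theorem}

\subsection{Gluing a space of measures to itself}

Fix a symbol $*$, and set
\begin{equation*}
  Y_0:=\{*\},\quad Y_{n+1}:=\{*\}\sqcup\cP(Y_n),\quad Y:=\bigcup_nY_n.
\end{equation*}
A measure is identified with its finite set of (atom, weight) pairs, so that $Y_n\subseteq Y_{n+1}$. The set $Y$ is countable, and
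\begin{equation*}
  Y=\{*\}\sqcup\cP(Y).
\end{equation*}
A measure $\mu\in\cP(Y)$ is thus also a {\it point} of $Y$, and has its own point mass $\delta_\mu$. The atoms of a measure $\mu\in Y_{n+1}$ lie in $Y_n$, so no measure is one of its own atoms. We write
\begin{equation*}
  \Delta:=\{\delta_y\ |\ y\in Y\}\subset\cP(Y)\subset Y.
\end{equation*}
Towers of measures with iterated Kantorovich distances go back to Vershik (see \cite{ver}). Our map will be $\mu\mapsto\delta_\mu$, and the work lies in choosing the distance.

\begin{definition}\label{def:dk}
  Define semi-metrics $d_k\le 1$ and $\widehat d_k$ on $Y$, and $W_k$ on $\cP(Y)$, as follows.
  \begin{itemize}
  \item $d_0$ assigns distance 1 to all pairs of distinct points.
  \item Given $d_k$, write $h_k(y):=d_k(y,\Delta)$ and set
    \begin{equation}\label{eq:hat}
      \widehat d_k(y,z):=d_k(y,z)+4\Big(d_k(y,z)\wedge\big(h_k(y)+h_k(z)\big)\Big),\qquad W_k:=W_{\widehat d_k}.
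    \end{equation}
  \item For $\mu,\nu\in\cP(Y)$ set $d_{k+1}(*,\mu):=1$ and
    \begin{equation}\label{eq:step}
      d_{k+1}(\mu,\nu):=1\wedge W_k(\mu,\nu)\wedge\inf_{a,b\in Y}\big(W_k(\mu,\delta_a)+d_k(a,b)+W_k(\delta_b,\nu)\big).
    \end{equation}
  \end{itemize}
\end{definition}

Both steps produce semi-metrics, by Lemma~\ref{le:glue}~(\ref{it:bij}). In \eqref{eq:hat} the lemma is applied with $A=\Delta$ and $\rho_0=0$. Observe that
\begin{equation}\label{eq:bilip}
  d_k\le\widehat d_k\le 5d_k\ \text{ on }Y,\qquad \widehat d_k=d_k\ \text{ on }\Delta.
\end{equation}
In \eqref{eq:step} it is applied with $A=\Delta$ and $\rho_0(\delta_a,\delta_b)=d_k(a,b)$. In other words, we truncate at 1 the pushout of
\begin{equation*}
  (Y,d_k)\xleftarrow{\quad\mathrm{id}\quad}(Y,\widehat d_k)\xrightarrow{\quad\delta\quad}(\cP(Y),W_k).
\end{equation*}
The same lemma gives
\begin{align}
  d_{k+1}(\delta_y,\delta_z)&=d_k(y,z),\label{eq:dirac}\\
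  d_{k+1}(\mu,\delta_z)&=1\wedge\inf_{a\in Y}\big(W_k(\mu,\delta_a)+d_k(a,z)\big).\label{eq:todirac}
\end{align}
Every operation in Definition~\ref{def:dk} is monotone in $d_k$, and $d_1\le d_0$. Hence
\begin{equation}\label{eq:mono}
  d_{k+1}\le d_k,\quad \widehat d_{k+1}\le\widehat d_k\quad\text{and}\quad W_{k+1}\le W_k,\quad\forall k\ge 0.
\end{equation}

\subsection{Displacement survives the gluing}

Although distances decrease at every step, the ones we care about do not.

\begin{proposition}\label{pr:disp}
  We have $d_k(y,\delta_y)=1$ for all $k\ge 0$ and $y\in Y$.
\end{proposition}

Two lemmas prepare for the proof. The first is a rescaled form of a familiar Lipschitz map with positive minimal displacement on the ball of $c_0$ (cf.\ \cite[Chapter 20]{gk-book}).

\begin{lemma}\label{le:g}
  The map $g:c_0\times[0,\infty)\to c_0$ defined by
  \begin{equation*}
    g(b,t):=2\,\big(t,\ |b_1|\wedge t,\ |b_2|\wedge t,\ \ldots\big)
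  \end{equation*}
  satisfies
  \begin{equation*}
    \|g(b,t)\|=2t,\quad \|g(b,t)-g(b',t')\|\le 2\max\big(\|b-b'\|,|t-t'|\big),\quad \|g(b,t)-b\|\ge t.
  \end{equation*}
\end{lemma}
\begin{proof}
  The first two claims are clear. If $\|g(b,t)-b\|<t$, then $t>0$ and $b_1>t$. The second coordinate of $g(b,t)$ is then $2t$, so $b_2>t$. Inductively $b_i>t$ for all $i$, which is impossible in $c_0$.
\end{proof}

The next lemma is the reason for the extra summand in \eqref{eq:hat}: it pays for the displacement lost by averaging.

\begin{lemma}\label{le:avg}
  Let $k\ge 1$, and suppose that $d_k(y,\delta_y)=1$ for all $y\in Y$. Then
  \begin{equation*}
    W_k(\mu,\delta_\mu)\ge 1,\quad\forall\mu\in\cP(Y).
  \end{equation*}
\end{lemma}
\begin{proof}
  Define the {\it spread} of $\mu\in\cP(Y)$ by
  \begin{equation*}
    s(\mu):=1\wedge\iint\widehat d_{k-1}(y,z)\,\mathrm{d}\mu(y)\,\mathrm{d}\mu(z).
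  \end{equation*}
  It vanishes on $\Delta$. Integrating against two independent copies of an optimal coupling shows that
  \begin{equation}\label{eq:slip}
    |s(\mu)-s(\nu)|\le 2W_{k-1}(\mu,\nu).
  \end{equation}
  Next, define $\beta:Y\to c_0$ by recursion over the $Y_n$:
  \begin{equation*}
    \beta(*):=0,\qquad\beta(\mu):=g\left(\int\beta\,\mathrm{d}\mu,\ s(\mu)\right).
  \end{equation*}

  {\bf (1): $\|\beta(y)\|\le 2\wedge 4h_k(y)$ for all $y$.} This is clear for $y=*$. For a measure $\mu$ and arbitrary $a\in Y$, \eqref{eq:slip} gives
  \begin{equation*}
    \|\beta(\mu)\|=2s(\mu)\le 2\wedge 4W_{k-1}(\mu,\delta_a).
  \end{equation*}
  On the other hand, $h_k(\mu)\ge 1\wedge\inf_aW_{k-1}(\mu,\delta_a)$ by \eqref{eq:todirac}.

  {\bf (2): $\|\beta(y)-\beta(z)\|\le\widehat d_k(y,z)-d_k(y,z)$ for all $y,z$.} We prove this on $Y_n$ by induction on $n$, the case $n=0$ being trivial. In view of step (1) and \eqref{eq:hat}, it suffices to show that
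  \begin{equation*}
    \|\beta(y)-\beta(z)\|\le 4d_k(y,z).
  \end{equation*}
  If exactly one of the two points is $*$, the right-hand side is 4 and step (1) applies. For measures $y=\mu$ and $z=\nu$ in $Y_n$, we compare with each of the three terms whose minimum is $d_k(\mu,\nu)$ in \eqref{eq:step}.
  \begin{itemize}
  \item The first term is 1, and $\|\beta(\mu)-\beta(\nu)\|\le 4$ by step (1).
  \item The second is $W_{k-1}(\mu,\nu)$. Both supports lie in $Y_{n-1}$. By induction $\beta$ is 1-Lipschitz there for $\widehat d_k$, and hence for the larger $\widehat d_{k-1}$. Thus
    \begin{equation*}
      \left\|\int\beta\,\mathrm{d}\mu-\int\beta\,\mathrm{d}\nu\right\|\le W_{k-1}(\mu,\nu),
    \end{equation*}
    and Lemma~\ref{le:g} together with \eqref{eq:slip} gives $\|\beta(\mu)-\beta(\nu)\|\le 4W_{k-1}(\mu,\nu)$.
  \item The third is at least $h_k(\mu)+h_k(\nu)$, because $d_k\le W_{k-1}$ on $\cP(Y)$. Step (1) applies once more.
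  \end{itemize}

  {\bf (3): Conclusion.} By hypothesis and the triangle inequality,
  \begin{equation*}
    d_k(y,\mu)\ge 1-d_k(\delta_y,\mu)\ge 1-\big(1\wedge W_{k-1}(\delta_y,\mu)\big).
  \end{equation*}
  Integrating in $y$, we obtain $\int d_k(y,\mu)\,\mathrm{d}\mu(y)\ge 1-s(\mu)$. Step (2) and the last inequality of Lemma~\ref{le:g} now give
  \begin{align*}
    W_k(\mu,\delta_\mu)=\int\widehat d_k(y,\mu)\,\mathrm{d}\mu(y)
    &\ge\int d_k(y,\mu)\,\mathrm{d}\mu(y)+\left\|\int\beta\,\mathrm{d}\mu-\beta(\mu)\right\|\\
    &\ge\big(1-s(\mu)\big)+s(\mu)=1.\qedhere
  \end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:disp}]
  The claim holds for $k=0$ because $y\ne\delta_y$, and for $y=*$ by definition. Assume it for some $k\ge 0$ and all $y$. By \eqref{eq:todirac}, passing to $k+1$ amounts to proving
  \begin{equation}\label{eq:goal}
    W_k(\mu,\delta_a)+d_k(a,\mu)\ge 1,\quad\forall\mu\in\cP(Y),\ a\in Y.
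  \end{equation}
  For $k=0$ the second summand is 1 unless $a=\mu$. In that case the first summand is at least 1, since $\mu$ is not one of its own atoms.

  Now let $k\ge 1$. We may assume $d_k(a,\mu)<1$, so that $a$ is a measure. It is then enough to verify \eqref{eq:goal} with $d_k(a,\mu)$ replaced by either of the last two terms defining it in \eqref{eq:step}.

  {\bf (1): The direct route.} By \eqref{eq:mono} and Lemma~\ref{le:avg},
  \begin{equation*}
    W_k(\mu,\delta_a)+W_{k-1}(a,\mu)\ge W_k(\mu,\delta_a)+W_k(a,\mu)\ge W_k(a,\delta_a)\ge 1.
  \end{equation*}

  {\bf (2): A route through the glued locus.} Fix $b,c\in Y$ and abbreviate $w:=\delta_c$. From \eqref{eq:step}, \eqref{eq:dirac}, \eqref{eq:todirac} and \eqref{eq:mono} we have
  \begin{align*}
    W_{k-1}(\delta_c,\mu)&\ge d_{k+1}(w,\mu),\\
    W_k(\mu,\delta_a)&\ge d_{k+1}(\mu,\delta_a),\\
    W_{k-1}(a,\delta_b)+d_{k-1}(b,c)&\ge d_k(a,w)=d_{k+1}(\delta_a,\delta_w).
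  \end{align*}
  The sum of the three left-hand sides is the quantity to be estimated. By the triangle inequality it is at least
  \begin{equation*}
    d_{k+1}(w,\delta_w)=d_{k+1}(\delta_c,\delta_{\delta_c})=d_k(c,\delta_c)=1.\qedhere
  \end{equation*}
\end{proof}

It remains to pass to the limit.

\begin{proof}[Proof of Theorem~\ref{th:ane}]
  By \eqref{eq:mono}, the pointwise limits $d:=\lim_kd_k$ and $\widehat d:=\lim_k\widehat d_k$ exist and are semi-metrics on $Y$. Put $W:=W_{\widehat d}=\lim_kW_k$. From \eqref{eq:step}, \eqref{eq:bilip}, \eqref{eq:dirac} and Proposition~\ref{pr:disp} we obtain
  \begin{itemize}
  \item $d\le W$ on $\cP(Y)$;
  \item $\widehat d\le 5d\le 5$ on $Y$, and $\widehat d=d$ on $\Delta$;
  \item $d(\delta_y,\delta_z)=d(y,z)$ and $d(y,\delta_y)=1$ for all $y,z\in Y$.
  \end{itemize}
  Define $T:\cP(Y)\to\cP(Y)$ by $T\mu:=\delta_\mu$. Then
  \begin{equation*}
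    W(T\mu,T\nu)=\widehat d(\mu,\nu)\le 5d(\mu,\nu)\le 5W(\mu,\nu).
  \end{equation*}
  For $n\ge 2$ the points $T^{n-1}\mu$ and $T^{n-1}\nu$ lie in $\Delta$, so
  \begin{equation*}
    W(T^n\mu,T^n\nu)=\widehat d(T^{n-1}\mu,T^{n-1}\nu)=d(T^{n-1}\mu,T^{n-1}\nu)=d(\mu,\nu)\le W(\mu,\nu).
  \end{equation*}
  Moreover, $W(\mu,T\mu)\ge d(\mu,\delta_\mu)=1$.

  Let $E$ be the Banach space obtained from the seminorm \eqref{eq:kr} for $\rho=\widehat d$ by factoring out its kernel and completing. It is separable because $Y$ is countable. The map $\mu\mapsto\mu-\delta_*$ sends $(\cP(Y),W)$ isometrically into $E$, and we take for $C$ the closure of its image. This set has diameter $\le 5$, and is convex because $\cP(Y)$ is closed under rational convex combinations. Being Lipschitz, $T$ descends to the image and extends to a self-map of $C$. The three estimates above extend by continuity, giving (\ref{it:lip}), (\ref{it:ne}) and (\ref{it:disp}).
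\end{proof}

\begin{remarks}
  \leavevmode
  \begin{enumerate}[(1)]
  \item The range $n\ge 2$ is optimal, since non-expansive maps of $C$ do have approximate fixed points.
  \item The maps $T^2$ and $T^3$ are non-expansive, commute, and satisfy $\|T^2x-T^3x\|\ge 1$ for all $x$. So Theorem~\ref{th:ane} also gives a counterexample to (\ref{q:com}) in a separable space.
  \end{enumerate}
\end{remarks}

\section{Complements on exact fixed points}\label{se:exact}

By Theorem~\ref{th:ane}, a fixed point theorem for asymptotically non-expansive maps cannot take approximate fixed points for granted. We now examine the two classical settings mentioned in the Introduction.

\subsection{Normal structure}

A Banach space has {\it normal structure} if every bounded convex subset $D$ with more than one point contains a point $z$ with $\sup_{w\in D}\|z-w\|<\diam D$. In such a space, every non-expansive self-map of a non-empty weakly compact convex set has a fixed point (\cite{kirk}; see also \cite[Chapter 4]{gk-book}). Throughout this subsection $\theta:=1-e^{-1}$.

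\begin{theorem}\label{th:ns}
  For every $\eta>0$ there are a norm $N$ on $L_1$ with $\|\cdot\|_1\le N\le(1+\eta)\|\cdot\|_1$, a non-empty weakly compact convex set $K\subset L_1$ and a map $T:K\to K$ such that
  \begin{itemize}
  \item $(L_1,N)$ has normal structure;
  \item $\Lip(T^n)\le 1+\eta\theta^n$ with respect to $N$, for all $n\ge 1$;
  \item and $T$ has no fixed points.
  \end{itemize}
\end{theorem}

The norm will be of the standard type used in \cite{ziz,djs}, and $T$ will be a variant of Alspach's isometry \cite{als}. The new ingredient is that this variant mixes in the Lipschitz sense of Lemma~\ref{le:mix}, so that its high iterates are almost unaffected by the renorming.

Let $\lambda$ be the probability measure on $\bR$ with density $p(\xi)=\frac12e^{-|\xi|}$. We realize $L_1$ on the product space $\Omega:=(\bR,\lambda)^{\mathbb N}$, which is isomorphic to $[0,1]$ as a measure space. Put $c(t):=1\wedge\max(t,0)$ and
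\begin{equation*}
  G(\tau):=\int c(\tau-\xi)\,\mathrm{d}\lambda(\xi),\quad\text{so that}\quad G'(\tau)=\int_0^1p(\tau-u)\,\mathrm{d}u>0.
\end{equation*}
Then $G$ is an increasing $C^1$ diffeomorphism $\bR\to(0,1)$. Define $F:\bR\times[0,1]\to[0,1]$ by
\begin{equation*}
  F(\xi,0):=0,\quad F(\xi,1):=1,\quad F(\xi,G(\tau)):=c(\tau-\xi).
\end{equation*}
This function is continuous and non-decreasing in its second variable, and $\int F(\xi,s)\,\mathrm{d}\lambda(\xi)=s$. Consequently,
\begin{equation}\label{eq:Fiso}
  \int|F(\xi,s)-F(\xi,s')|\,\mathrm{d}\lambda(\xi)=|s-s'|.
\end{equation}
Finally, set
\begin{equation*}
  K:=\left\{f\in L_1\ \Big|\ 0\le f\le 1,\ \int f=\frac12\right\},\qquad (Tf)(\omega_1,\omega_2,\ldots):=F\big(\omega_1,f(\omega_2,\omega_3,\ldots)\big).
\end{equation*}
The set $K$ is convex and weakly compact in $L_2$, and hence in $L_1$. By the properties of $F$ just listed, $T$ maps $K$ into itself and is isometric for $\|\cdot\|_1$.

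\begin{lemma}\label{le:nofix}
  The map $T:K\to K$ has no fixed points.
\end{lemma}
\begin{proof}
  We have $\int F(\xi,s)^2\,\mathrm{d}\lambda(\xi)\ge s^2$, strictly so for $0<s<1$ because $F(\cdot,s)$ is then not almost everywhere constant. If $Tf=f$, comparing $\int(Tf)^2$ with $\int f^2$ thus shows that $f$ is $\{0,1\}$-valued. The equation $Tf=f$ then says that $f$ is shift-invariant, so $f$ is constant by Kolmogorov's zero-one law. This contradicts $\int f=\frac12$.
\end{proof}

\begin{lemma}\label{le:mix}
  If the measurable function $\varphi:\Omega\to[-1,1]$ depends only on the first $r$ coordinates, then
  \begin{equation*}
    \left|\int\varphi\cdot(T^nf-T^nf')\right|\le\theta^{n-r}\|f-f'\|_1,\quad\forall f,f'\in K,\ n\ge 0.
  \end{equation*}
\end{lemma}
\begin{proof}
  For $n<r$ this follows from $T$ being isometric, so assume $n\ge r$. The function
  \begin{equation*}
    \psi(s):=\int\varphi(\xi_1,\ldots,\xi_r)\,F\big(\xi_1,F(\xi_2,\ldots F(\xi_r,s)\ldots)\big)\,\mathrm{d}\lambda^r(\xi)
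  \end{equation*}
  is 1-Lipschitz on $[0,1]$ by \eqref{eq:Fiso}. For Lipschitz $\chi:[0,1]\to\bR$, write $Q\chi(s):=\int\chi(F(\xi,s))\,\mathrm{d}\lambda(\xi)$. This is continuous on $[0,1]$, and
  \begin{equation*}
    Q\chi(G(\tau))=\chi(0)+\int_0^1\chi'(u)\,\lambda\big((-\infty,\tau-u)\big)\,\mathrm{d}u.
  \end{equation*}
  Differentiating in $\tau$,
  \begin{equation*}
    (Q\chi)'(G(\tau))=\int_0^1\chi'(u)\,\frac{p(\tau-u)}{G'(\tau)}\,\mathrm{d}u.
  \end{equation*}
  The kernel here is a probability density on $[0,1]$, and is bounded below by $e^{-1}$ because $\log p$ is 1-Lipschitz. It is therefore $e^{-1}$ plus $\theta$ times another probability density. So if $\chi'$ takes values a.e.\ in an interval of length $\ell$, then $Q\chi$ is Lipschitz and $(Q\chi)'$ takes values in an interval of length $\theta\ell$.

  Starting from $\psi'\in[-1,1]$, we find a constant $\kappa$ for which
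  \begin{equation*}
    s\mapsto Q^{n-r}\psi(s)-\kappa s
  \end{equation*}
  is $\theta^{n-r}$-Lipschitz. Fubini's theorem gives
  \begin{equation*}
    \int\varphi\cdot T^nf=\int\psi\circ(T^{n-r}f)=\int(Q^{n-r}\psi)\circ f,
  \end{equation*}
  and likewise for $f'$. The conclusion follows, since $\int\kappa f=\int\kappa f'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ns}]
  Enumerate as $\varphi_i$, $i\ge 1$ the indicator functions of the cylinders over finite products of intervals with rational endpoints, with $\varphi_i$ depending on the first $r_i$ coordinates. The operator
  \begin{equation*}
    A:L_1\to\ell_2,\quad Af:=\left(2^{-i}\theta^{r_i}\int\varphi_if\right)_{i\ge 1}
  \end{equation*}
  is injective and has norm $\le 1$. Put
  \begin{equation*}
    N(f):=\left(\|f\|_1^2+\eta^2\|Af\|_2^2\right)^{1/2}.
  \end{equation*}

  {\bf (1): Normal structure.} Let $D$ be bounded and convex, with $N$-diameter $\ell$, and fix $u\ne v$ in $D$. By the convexity of $\|\cdot\|_1^2$ and the parallelogram law in $\ell_2$,
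  \begin{equation*}
    \sup_{w\in D}N\left(w-\frac{u+v}2\right)^2\le\ell^2-\frac{\eta^2}4\|A(u-v)\|_2^2<\ell^2.
  \end{equation*}

  {\bf (2): Lipschitz constants.} Lemma~\ref{le:mix} gives $\|A(T^nf-T^nf')\|_2\le\theta^n\|f-f'\|_1$. Since $T$ is isometric for $\|\cdot\|_1$, it follows that
  \begin{equation*}
    N(T^nf-T^nf')\le(1+\eta\theta^n)\|f-f'\|_1\le(1+\eta\theta^n)N(f-f').
  \end{equation*}
  The absence of fixed points is Lemma~\ref{le:nofix}.
\end{proof}

\subsection{Hyperconvex spaces}

A metric space is {\it hyperconvex} if closed balls $B(x_i,r_i)$, $i\in I$ have a common point whenever $d(x_i,x_j)\le r_i+r_j$ for all $i,j$. The unit ball of $\ell_\infty$ is an example. We use two facts.
\begin{itemize}
\item A product of hyperconvex spaces with uniformly bounded diameters is hyperconvex for the supremum metric, since its balls are products of balls.
\item Baillon's theorem \cite{bai}: the fixed point set of a non-expansive self-map of a non-empty bounded hyperconvex space is non-empty and hyperconvex.
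\end{itemize}

\begin{theorem}\label{th:hyp}
  If $T$ is an asymptotically non-expansive self-map of a non-empty bounded hyperconvex metric space $(H,d)$, then $\Fix(T)$ is non-empty and hyperconvex.
\end{theorem}
\begin{proof}
  Consider the space of backward orbits
  \begin{equation*}
    M:=\{(x_n)_{n\ge 0}\ |\ x_n\in H,\ Tx_{n+1}=x_n\},\qquad d_M(x,x'):=\sup_nd(x_n,x_n').
  \end{equation*}
  The shift $(x_n)_n\mapsto(x_{n+1})_n$ is a non-expansive self-map of $M$. Its fixed points are the constant sequences in $M$, and these form an isometric copy of $\Fix(T)$. By Baillon's theorem, it is enough to prove that $M$ is non-empty and hyperconvex.

  Write $k_n:=\max(1,\Lip(T^n))$, so that $k_n\to 1$. Choose integers $m_j\ge 1$, $j\ge 0$ with $k_{m_j}\le 1+2^{-j}$, and set
  \begin{equation*}
    n_j:=\sum_{i<j}m_i,\qquad c_j:=\prod_{i\ge j}k_{m_i}^{-1}.
  \end{equation*}
  Then $0<c_j\le 1$, $c_j\to 1$ and $c_jk_{m_j}=c_{j+1}$. Because of that last equation,
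  \begin{equation*}
    S:(y_j)_j\mapsto(T^{m_j}y_{j+1})_j
  \end{equation*}
  is a non-expansive self-map of the bounded hyperconvex space $\prod_j(H,c_jd)$. So $\Fix(S)$ is non-empty and hyperconvex.

  The map $x\mapsto(x_{n_j})_j$ is a bijection $M\to\Fix(S)$, with inverse given by $x_n=T^{n_j-n}y_j$ for any $j$ with $n_j\ge n$. To see that it is isometric, let $\ell:=\sup_jc_jd(x_{n_j},x'_{n_j})$. Clearly $\ell\le d_M(x,x')$. Conversely, for every $n$ and all large $j$,
  \begin{equation*}
    d(x_n,x_n')\le k_{n_j-n}\,d(x_{n_j},x'_{n_j})\le\frac{k_{n_j-n}}{c_j}\,\ell,
  \end{equation*}
  and the right-hand side tends to $\ell$ as $j\to\infty$.
\end{proof}

\end{document}
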